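\documentclass[a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\upO}{O}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
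\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\title{An elementary approach to resonances for pseudo-Riemannian hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frahm and Spilioti used the Plancherel formula of a pseudo-Riemannian hyperbolic space over $\R,\C,\H$ or $\O$ to continue the resolvent of its Laplace--Beltrami operator meromorphically and to list the poles. We give a short proof that needs neither the Plancherel formula nor spherical distributions. The resolvent is written as one explicit series whose coefficients are quotients of gamma functions, and a monotonicity argument shows that the series converges across the spectrum. The resonances and the residue representations can then be read off from the coefficients.

The proof also shows that the list of Frahm and Spilioti needs a correction. Except for real spaces of even dimension, every eigenvalue reappears as a resonance on the second sheet. We prove the corrected list and confirm the discrepancy by a direct computation on three-dimensional de Sitter space.
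\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020)} --- Primary: 43A85; Secondary: 22E46, 58J50.}

\section*{Introduction}

On many non-compact Riemannian manifolds the resolvent of the Laplacian, applied to compactly supported functions, continues meromorphically through the continuous spectrum. The poles of the continuation are the \emph{resonances}. Continuation theorems for asymptotically hyperbolic manifolds go back to Mazzeo--Melrose~\cite{MM87}, and for Riemannian symmetric spaces of rank one the poles and residues were computed by Miatello--Will~\cite{MW00} and Hilgert--Pasquale~\cite{HP09}.

Frahm--Spilioti~\cite{FS23} took up the same question for the hyperbolic spaces
$$ X=G/H=\U(p,q;\F)/\big(\U(1;\F)\times\U(p-1,q;\F)\big) \qquad (p\geq2,\ q\geq1), $$
whose metric is indefinite. Here $\F=\R,\C,\H$, or $\F=\O$ and $(p,q)=(2,1)$. Let $-\Box$ be the Laplace--Beltrami operator of $X$, and put $d=\dim_\R\F$, $\rho=\frac{d(p+q)}{2}-1$ and $\N=\{0,1,2,\ldots\}$. The object of study is the $L^2$-resolvent
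$$ \widetilde{R}(\zeta)=(\Box-\rho^2-\zeta^2)^{-1} \qquad (\IM\zeta>0,\ \rho^2+\zeta^2\notin\sigma(\Box)). $$
The purpose of this paper is an elementary proof of the following two theorems.

\begin{thmalph}[see Theorem~\ref{thm:Cont}]\label{thm:A}
	$\widetilde{R}(\zeta)$ extends to a meromorphic family, $\zeta\in\C$, of continuous operators $C_c^\infty(X)\to C^\infty(X)\subseteq\calD'(X)$.
\end{thmalph}

The poles are governed by two arithmetic progressions,
$$ \Sigma=\rho+dq+2\Z \qquad\mbox{and}\qquad \Sigma'=-\rho-2\N. $$

\begin{thmalph}[see Theorem~\ref{thm:Poles} and Section~\ref{sec:Regions}]\label{thm:B}
	The order of the pole of $\widetilde{R}(\zeta)$ at $\zeta=is$, $s\in\C$, is $\one_\Sigma(s)$ if $d(p+q)$ is even, and $\one_\Sigma(s)+\one_{\Sigma'}(s)$ if $d(p+q)$ is odd. In detail:
	\begin{enumerate}
		\item The poles with $\IM\zeta>0$ are simple and lie at $\zeta=is$, $0<s\in\Sigma$. The corresponding numbers $\rho^2-s^2$ are exactly the eigenvalues of $\Box$.
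		\item There is no pole in $\R\setminus\{0\}$. There is a pole at $0$, necessarily simple, precisely for $\F=\R$, $p-q\in4\Z+2$ and for $\F=\C$, $p-q\in2\Z+1$.
		\item The poles with $\IM\zeta<0$ lie at $\zeta=-is$ for the following $s>0$:
		\begin{enumerate}
			\item $\F=\R$ with $p,q$ even, or $\F=\C,\H,\O$: $s\in\rho+2\Z$, all simple.
			\item $\F=\R$, $p$ odd, $q$ even: $s\in\rho+2\N$ and $s\in\rho+2\Z+1$, all simple.
			\item $\F=\R$, $p,q$ odd: $s\in\rho+2\Z+1$, all simple.
			\item $\F=\R$, $p$ even, $q$ odd: $s\in\rho+2\Z$, simple for $s<\rho$ and double for $s\geq\rho$.
		\end{enumerate}
	\end{enumerate}
\end{thmalph}

Theorem~\ref{thm:A} is the continuation theorem of \cite{FS23}. Theorem~\ref{thm:B} agrees with the list of poles given there except in three places, where that list is incorrect and therefore cannot be proved as stated.
\begin{itemize}
	\item In 2, the condition for $\F=\C$ appears in \cite{FS23} as $p-q\in2\Z$. This is a misprint: \cite[Lemma 4.3]{FS23} leads to the parity given here.
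	\item In 3(a), the poles with $0<s<\rho$ are omitted in \cite{FS23}.
	\item In 3(c), it is claimed in \cite{FS23} that there are no poles.
\end{itemize}
The last two points concern the mirror images of eigenvalues. Section~\ref{sec:Example} exhibits such a pole for $\F=\R$, $(p,q)=(3,1)$ by a few lines of calculus and traces the discrepancy to a factor $2$. We also determine all residue representations (Theorem~\ref{thm:Reps}). For $d(p+q)$ even, those in the lower half plane always contain a discrete series representation.\\

The proof in \cite{FS23} starts from the Plancherel formula of Faraut~\cite{Far79} and Kosters~\cite{Kos83}. It further needs the zeros and derivatives of the spherical distributions, an estimate of Paley--Wiener type, a contour shift, and a comparison of continuous and discrete residues in four cases. We use none of these. By homogeneity it suffices to evaluate the resolvent at the base point $x_0$, and Green's identity in polar coordinates gives
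\begin{multline*}
	\widetilde{R}(is)f(x_0)=\frac{1}{2\Gamma(\frac{dq}{2})}\sum_{\ell\in2\N}\int_0^\infty f_\ell(t)A(t)\\
	\times\sum_{k=0}^\infty\frac{\Gamma(\frac{s+\rho+\ell}{2}+k)\,\Gamma(\frac{s-\rho+dq-\ell}{2}+k)}{k!\,\Gamma(s+k+1)}(\cosh t)^{-s-\rho-2k}\,dt,
\end{multline*}
where the $f_\ell$ are spherical harmonic coefficients of $f$ and $A$ is the radial density. Theorem~\ref{thm:A} amounts to a polynomial bound in $\ell$, which is proved in half a page in Appendix~\ref{app:Bound}. Theorem~\ref{thm:B} amounts to counting the poles of three gamma factors. The only facts about $X$ used for these theorems are the polar coordinates and the self-adjointness of $\Box$.

Several ingredients are classical. Separation of variables on $X$ was used by Strichartz~\cite{Str73} and Faraut~\cite{Far79}, and the reduction to the base point also occurs in \cite[Appendix B]{FS23}. The inner series is a Jacobi function of the second kind (see Koornwinder~\cite{Koo84}), and the Green functions of the radial operators are known; see Derezi\'nski--Karimi~\cite{DK25}. Reading off resonances mode by mode follows the treatment of model surfaces by Guillop\'e--Zworski~\cite{GZ95}, and the monotone quantity in the appendix is a variant of Sonin's (see \cite[\S7.31]{Sze75}). What we add is the bound that allows the modes to be summed for all $s$, the resulting proof, and the corrected list. In related work, Derezi\'nski--Ga{\ss}~\cite{DG24} express the resolvent of de Sitter space by Gegenbauer functions, and Roby~\cite{Rob23} finds the resonances of the continuous part of the resolvent on three-dimensional anti-de Sitter space from the Plancherel formula of $\mathrm{SL}(2,\R)$.

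Odd functions on real hyperboloids, which are left for future work in \cite{FS23}, are covered by the same argument (see Remark~\ref{rem:Odd}).

\section{Pseudo-Riemannian hyperbolic spaces}

We collect the standard facts about $X$ that are needed; see \cite{Far79} for $\F=\R,\C,\H$ and \cite[Chapter 3]{Kos83} for $\F=\O$.

\subsection{Polar coordinates}

For $\F\neq\O$ write $y=(y',y'')\in\F^p\times\F^q$ and $[y,y]=|y'|^2-|y''|^2$. Then $X$ is the part of $P^{p+q-1}(\F)$ where $[y,y]>0$, and its metric is induced by $-[dy,dy]$ on $\{[y,y]=1\}$. For $\F=\O$, the space $X=F_{4(-20)}/\Spin_0(1,8)$ is the exterior of the unit ball in the Cayley plane. Let $K$ be the standard maximal compact subgroup of $G$.

The space $X$ is a $K$-homogeneous Euclidean vector bundle of rank $dq$ over $P^{p-1}(\F)$, with $x_0$ on the zero section. The group $K$ is transitive on the unit sphere bundle $B$, and we write $(b,t)$ for the vector $tb$, where $b\in B$, $t\in\R$. For $\F\neq\O$,
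$$ B=(S^{dp-1}\times S^{dq-1})/\U(1;\F), \qquad (b,t)=[b'\cosh t:b''\sinh t], $$
and we let $\Delta_1,\Delta_2$ be the Laplacians of the two spheres. For $\F=\O$, the bundle $B$ is the Hopf fibration $S^{15}\to S^8$, $\Delta_1$ is the Laplacian of $S^{15}$ and $\Delta_2$ is the Laplacian along the fibres. In all cases the invariant measure on $X$ is a multiple of $A(t)\,dt\,db$, $t>0$, where $db$ is the invariant probability measure and
$$ A(t)=(\cosh t)^{dp-1}(\sinh t)^{dq-1}, $$
and
\begin{equation}\label{eq:Box}
	\Box=-\frac{1}{A}\,\partial_tA\,\partial_t+\frac{\Delta_1}{\cosh^2t}-\frac{\Delta_2}{\sinh^2t}.
\end{equation}
For $\F\neq\O$ this comes from the metric $dt^2-\cosh^2t\,|db'|^2+\sinh^2t\,|db''|^2$. For $\F=\O$ it comes from the metric on $\{t\}\times S^{15}$, which is the round one multiplied by $-\cosh^2t$ on horizontal and by $\sinh^2t\cosh^2t$ on vertical vectors.

The operator $\Box$ is essentially self-adjoint on $C_c^\infty(X)$ (see \cite{Ban87}). Its closure commutes with $G$.

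\subsection{Spherical harmonics}

Let $\calY_{\ell,m}\subseteq C^\infty(B)$ consist of the $Y$ that satisfy $\Delta_1Y=-\ell(\ell+dp-2)Y$ and are spherical harmonics of degree $m$ on every fibre. These spaces are finite-dimensional, $K$-invariant and closed under complex conjugation, and $L^2(B)$ is their orthogonal sum. Put $\Lambda=\{(\ell,m)\in\N^2:\calY_{\ell,m}\neq0\}$. Then $\ell\equiv m\bmod 2$ on $\Lambda$. The spaces $\calY_{\ell,0}$, $\ell\in2\N$, are the eigenspaces of the Laplacian of $P^{p-1}(\F)$; since $p\geq2$, they are all non-zero.

For $f\in C^\infty(X)$ and $Y\in\calY_{\ell,m}$ put
$$ f_Y(t)=\int_Bf(b,t)Y(b)\,db. $$
This function has the parity of $m$. It vanishes to order $m$ at $0$, because $Y$ is orthogonal on each fibre to polynomials of degree less than $m$. Hence $f_Y$ is \emph{regular}, by which we mean that $f_Y=\sinh^mt\cdot v$ with $v\in C^\infty(\R)$ even. By \eqref{eq:Box} we have $(\Box f)_Y=L_{\ell,m}f_Y$, where
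$$ L_{\ell,m}=-\frac{1}{A}\,\partial_tA\,\partial_t-\frac{\ell(\ell+dp-2)}{\cosh^2t}+\frac{m(m+dq-2)}{\sinh^2t}. $$

Fix $b_0\in B$ over $x_0$. For $\ell\in2\N$ let $Y_\ell\in\calY_{\ell,0}$ be the reproducing kernel at $b_0$, and write $f_\ell=f_{Y_\ell}$. Expanding the restriction of $f$ to the zero section gives
\begin{equation}\label{eq:Point}
	f(x_0)=\sum_{\ell\in2\N}f_\ell(0).
\end{equation}
The norm $\|Y_\ell\|_2^2=\dim\calY_{\ell,0}$ grows polynomially. Integrating by parts with powers of $\Delta_1$, we obtain for every $N$ a continuous seminorm $\|\cdot\|_N$ on $C_c^\infty(X)$ with
\begin{equation}\label{eq:Decay}
	\sup_t|f_\ell(t)|\leq(1+\ell)^{-N}\|f\|_N.
\end{equation}

\section{Harmonic analysis on $X$}

From now on we use $s=-i\zeta$ and write $R_s=\widetilde{R}(is)=(\Box-\rho^2+s^2)^{-1}$. By self-adjointness, $R_s$ is bounded on $L^2(X)$ for $\RE s>0$, $s\notin\R$. Theorems~\ref{thm:A} and \ref{thm:B} only need the case $m=0$ of this section; general $m$ is included for the residue representations.

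\subsection{The radial equation}

Fix $(\ell,m)\in\Lambda$ and consider
\begin{equation}\label{eq:ODE}
	(L_{\ell,m}-\rho^2+s^2)\phi=0 \qquad (t>0).
\end{equation}
With $\phi=\sinh^mt\cdot w$ and $A_m=A\sinh^{2m}t$ it becomes
\begin{equation}\label{eq:ODE2}
	-\frac{1}{A_m}(A_mw')'-\frac{\ell(\ell+dp-2)}{\cosh^2t}\,w+\big(s^2-(\rho+m)^2\big)w=0.
\end{equation}
Put
$$ \alpha=\frac{s+\rho+\ell+m}{2}, \qquad \beta=\frac{s-\rho+dq-\ell+m}{2}, \qquad \nu=m+\frac{dq}{2}, $$
so that $\alpha+\beta=s+\nu$, and define
\begin{equation}\label{eq:Phi}
	\begin{gathered}
	\Phi_{\ell,m}(t,s)=\tanh^mt\sum_{k=0}^\infty\gamma_k(s)(\cosh t)^{-s-\rho-2k},\\
	\gamma_k(s)=\frac{\Gamma(\alpha+k)\Gamma(\beta+k)}{k!\,\Gamma(s+k+1)}.
	\end{gathered}
\end{equation}

\begin{lem}\label{lem:Phi}
	\begin{enumerate}[(1)]
		\item For $t>0$ the series \eqref{eq:Phi} is meromorphic in $s\in\C$ and solves \eqref{eq:ODE}. Its order of pole at a point is the largest order of pole among the $\gamma_k$. In particular, all poles lie in $\frac12\Z$ and have order at most $2$.
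		\item Let $w=\Phi_{\ell,m}/\sinh^mt$. As $t\to0$, we have $A_mw'\to-2\Gamma(\nu)$ and $A_mw=O(1)$, locally uniformly in $s\notin\frac12\Z$.
	\end{enumerate}
\end{lem}

\begin{proof}
	For $s$ in a bounded set and $k$ large, $\gamma_k$ is holomorphic and, by Stirling's formula, $\gamma_k\sim k^{\nu-2}$ uniformly. So the series converges for $z=\cosh^{-2}t<1$. The statement on orders holds because a power series in $z$ vanishes only if all its coefficients do. The operator in \eqref{eq:ODE2} sends $e_k=(\cosh t)^{-s-\rho-m-2k}$ to
	$$ -4k(s+k)e_k+4(\alpha+k)(\beta+k)e_{k+1}. $$
	Since $(k+1)(s+k+1)\gamma_{k+1}=(\alpha+k)(\beta+k)\gamma_k$, it annihilates $w=\sum_k\gamma_ke_k$. This proves (1). Next,
	$$ w'=-\tanh t\,(\cosh t)^{-s-\rho-m}\sum_k(s+\rho+m+2k)\gamma_kz^k. $$
	The coefficients of this series are asymptotic to $2k^{\nu-1}$. By comparison with the binomial series, its sum is asymptotic to $2\Gamma(\nu)(1-z)^{-\nu}\sim2\Gamma(\nu)t^{-2\nu}$ as $t\to0$. Since $A_m\sim t^{2\nu-1}$, the limit in (2) follows. Integrating $w'$ gives $w=O(t^{1-2\nu})$, because $2\nu\geq1$.
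\end{proof}

\subsection{Green's identity}

\begin{prop}\label{prop:Green}
	Let $\RE s>0$, $s\notin\R$, and $f\in C_c^\infty(X)$. Then $R_sf$ is smooth, and for $Y\in\calY_{\ell,m}$
	\begin{equation}\label{eq:Green}
		\lim_{t\to0}t^{-m}(R_sf)_Y(t)=\frac{1}{2\Gamma(\nu)}\int_0^\infty\Phi_{\ell,m}(t,s)f_Y(t)A(t)\,dt.
	\end{equation}
\end{prop}

\begin{proof}
	As $R_s$ is bounded and commutes with $G$, the function $u=R_sf$ is a smooth vector of $L^2(X)$. Since $G$ is transitive, Sobolev's lemma shows $u\in C^\infty(X)$. Thus $u_Y=\sinh^mt\cdot v$ is regular, lies in $L^2(A\,dt)$, and satisfies $(L_{\ell,m}-\rho^2+s^2)u_Y=f_Y$. Write $\Phi=\Phi_{\ell,m}(\cdot,s)=\sinh^mt\cdot w$. The Wronskian
	$$ W=A(\Phi u_Y'-\Phi'u_Y)=A_m(wv'-w'v) $$
	satisfies $W'=-\Phi f_YA$. Since $v'(0)=0$, Lemma~\ref{lem:Phi}~(2) gives $W(0+)=2\Gamma(\nu)v(0)$.

	Beyond the support of $f_Y$, the function $u_Y$ is a linear combination of the solutions $\Phi_{\ell,m}(t,\pm s)$. These are asymptotic to non-zero multiples of $e^{(\mp s-\rho)t}$, while $A(t)$ grows like $e^{2\rho t}$. Square integrability forces $u_Y$ to be a multiple of $\Phi$ there, so $W=0$ for large $t$. Integrating $W'$ gives \eqref{eq:Green}.
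\end{proof}

\section{Meromorphic continuation}

Write $\Phi_\ell=\Phi_{\ell,0}$. By \eqref{eq:Point} and \eqref{eq:Green} we have $R_sf(x_0)=E_s(f)$ for $\RE s>0$, $s\notin\R$, where
\begin{equation}\label{eq:E}
	E_s(f)=\frac{1}{2\Gamma(\frac{dq}{2})}\sum_{\ell\in2\N}\int_0^\infty\Phi_\ell(t,s)f_\ell(t)A(t)\,dt.
\end{equation}
The following bound, proved in Appendix~\ref{app:Bound}, shows that this formula makes sense for all $s$.

\begin{lem}\label{lem:Bound}
	For every compact set $\Omega\subseteq\C\setminus\frac12\Z$ there are $C,N>0$ such that
	$$ A(t)|\Phi_\ell(t,s)|\leq C(1+\ell)^Ne^{Nt} \qquad (t>0,\ \ell\in2\N,\ s\in\Omega). $$
\end{lem}

\begin{thm}\label{thm:Cont}
	$R_s$ extends to a meromorphic family, $s\in\C$, of continuous operators $C_c^\infty(X)\to C^\infty(X)$. Its order of pole at $s_0$ is the largest order of pole at $s_0$ among the $\gamma_k$ with $k\in\N$, $\ell\in2\N$ and $m=0$.
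\end{thm}

\begin{proof}
	Let $r\in\{0,1,2\}$ be this largest order. Choose a small circle around $s_0$ that avoids $\frac12\Z$ and encloses no point of $\frac12\Z\setminus\{s_0\}$. By Lemma~\ref{lem:Phi}, every $(s-s_0)^r\Phi_\ell(t,s)$ is holomorphic on the closed disc. By the maximum principle it satisfies the bound of Lemma~\ref{lem:Bound} there. With \eqref{eq:Decay} it follows that $(s-s_0)^rE_s$ is a holomorphic family of distributions on the disc. If $r>0$, the order cannot be lower: taking $f=Y_\ell(b)F(t)$ with $F\in C_c^\infty(0,\infty)$ isolates the $\ell$-th term of \eqref{eq:E}.

	By $G$-equivariance,
	$$ R_sf(gx_0)=E_s(f\circ g) \qquad (g\in G) $$
	for $\RE s>0$, $s\notin\R$, and we use the right-hand side as the definition for all $s$. It depends only on $gH$ by the identity theorem. Since $g\mapsto f\circ g$ is a smooth map $G\to C_c^\infty(X)$, it defines a meromorphic family of continuous operators into $C^\infty(X)$, with the same poles and orders as $E_s$. By continuity, it agrees with the $L^2$-resolvent also at those $s>0$ where the latter exists.
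\end{proof}

\section{Resonances and residue representations}

\subsection{Poles of the coefficients}

For $(\ell,m)\in\Lambda$ both $\ell+m$ and $\ell-m$ are even. The three factors of $\gamma_k$ therefore behave as follows, all their poles and zeros being simple.
\begin{enumerate}[(a)]
	\item $\Gamma(\beta+k)$ has a pole at $s$ if and only if $s\in\Sigma$ and $\ell-m\geq s-\rho+dq+2k$.
	\item $\Gamma(\alpha+k)$ has a pole at $s$ if and only if $s\in\Sigma'$ and $\ell+m\leq-s-\rho-2k$. If this holds and $s\in\Sigma$, then $\Gamma(\beta+k)$ has a pole as well, because $\alpha-\beta=\ell+\frac{dp}{2}-1\geq0$.
	\item $1/\Gamma(s+k+1)$ vanishes if and only if $s+k$ is a negative integer.
\end{enumerate}

\begin{thm}\label{thm:Poles}
	The order of pole of $R_s$ at $s$ is $\one_\Sigma(s)$ if $d(p+q)$ is even, and $\one_\Sigma(s)+\one_{\Sigma'}(s)$ if $d(p+q)$ is odd. No $\Phi_{\ell,m}$ has a pole of higher order at $s$.
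\end{thm}

\begin{proof}
	We apply Theorem~\ref{thm:Cont}. If $d(p+q)$ is odd, then $\Sigma$ and $\Sigma'$ contain no integers, so (c) cancels no pole. By (a) and (b), each $\gamma_k$ has order at most $\one_\Sigma(s)+\one_{\Sigma'}(s)$. This is attained for $k=m=0$, with $\ell=0$ if $s\in\Sigma'$ and with $\ell$ large otherwise.

	If $d(p+q)$ is even, then $\rho$ is a positive integer. In the situation of (b), $s+k\leq-\rho-k$ is a negative integer, so the pole is cancelled by (c). Hence each $\gamma_k$ has order at most $\one_\Sigma(s)$. For $s\in\Sigma$ this is attained by taking $m=0$, any $k\geq|s|$, and $\ell$ large.
\end{proof}

\subsection{The two half planes and the real line}\label{sec:Regions}

We deduce the three parts of Theorem~\ref{thm:B}.

Since $\Sigma'\subseteq(-\infty,0)$, the poles with $\RE s\geq0$ are the points of $\Sigma\cap[0,\infty)$, and they are simple. Let $s_0^2\in\R$, $\RE s_0\geq0$, and let $\Pi$ be the orthogonal projection onto the $L^2$-kernel of $\Box-\rho^2+s_0^2$. By the spectral theorem, $(s^2-s_0^2)R_s\to\Pi$ strongly as $s^2-s_0^2\to0$ along the imaginary axis with $\RE s>0$. On $C_c^\infty(X)$ this gives
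\begin{equation}\label{eq:Proj}
	\Pi=2s_0\operatorname*{Res}_{s=s_0}R_s \quad\mbox{for $s_0>0$,} \qquad \Pi=0 \quad\mbox{for $s_0\in i\R$.}
\end{equation}
This proves part 1.

We have $0\in\Sigma$ if and only if $\rho+dq$ is an even integer, that is, if and only if $d(p-q)\in4\Z+2$. This is part 2.

Finally, $2\rho=dp+dq-2$ gives $-\Sigma=\rho+dp+2\Z$, while $-\Sigma'=\rho+2\N$. Inserting the parities of $dp$ and $dq$ into Theorem~\ref{thm:Poles} gives part 3.\qed

\begin{rmrk}\label{rem:Odd}
	For odd functions on the hyperboloid $\upO(p,q)/\upO(p-1,q)$ one takes $B=S^{p-1}\times S^{q-1}$ and sums over odd $\ell$ in \eqref{eq:E}. Nothing else changes, and the order of the poles is given by Theorem~\ref{thm:Poles} with $\Sigma+1$ and $\Sigma'-1$ in place of $\Sigma$ and $\Sigma'$.
\end{rmrk}

\subsection{Residue representations}

Let $s$ be a pole of order $r$, and let $S$ be the leading Laurent coefficient of the resolvent at $s$. It is $G$-equivariant, and its image is the \emph{residue representation}. We describe the $(\mathfrak{g},K)$-module $V_s$ of $K$-finite vectors in the image.

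Let $\calE_\lambda$ be the degenerate principal series of smooth functions of degree $\lambda-\rho$ on the isotropic cone modulo $\U(1;\F)$ (see \cite[Chapter 3]{Kos83} for $\F=\O$). Restriction identifies it with $C^\infty(B)$. For $\Lambda'\subseteq\Lambda$ let $\calE_\lambda[\Lambda']\subseteq\calE_\lambda$ be the sum of the $\calY_{\ell,m}$ with $(\ell,m)\in\Lambda'$. Put
\begin{align*}
	\Lambda^+(s)&=\{(\ell,m)\in\Lambda:\ell-m\geq s-\rho+dq\},\\
	\Lambda^0(s)&=\{(\ell,m)\in\Lambda:\ell+m\leq-s-\rho\}.
\end{align*}
The first set is infinite and the second is finite.

\begin{thm}\label{thm:Reps}
	Let $\zeta=is$ be a resonance.
	\begin{enumerate}[(1)]
		\item If $s\geq0$, or if $d(p+q)$ is odd and $s\notin\Sigma'$, then $V_s\simeq\calE_{-s}[\Lambda^+(s)]$. For $s>0$, $V_s$ is the $K$-finite part of $\{u\in L^2(X):\Box u=(\rho^2-s^2)u\}$.
		\item If $d(p+q)$ is odd and $s\in\Sigma'$, then $V_s\simeq\calE_{-s}[\Lambda^0(s)]$.
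		\item Let $d(p+q)$ be even and $s<0$. If $s\notin\Sigma'$, then $V_s=V_{-s}$. If $s\in\Sigma'$, then $V_s=V_{-s}\oplus V^0$ with $V^0\simeq\calE_{-s}[\Lambda^0(s)]$.
	\end{enumerate}
	In each case the indicated subspace of $\calE_{-s}$ is a submodule.
\end{thm}

\begin{proof}
	Let $\Phi^*_{\ell,m}$ be the Laurent coefficient of order $-r$ of $\Phi_{\ell,m}$ at $s$. Only finitely many $\gamma_k$ are singular at $s$, so
	\begin{equation}\label{eq:Star}
		\Phi^*_{\ell,m}(t)=\tanh^mt\,(\cosh t)^{-s-\rho}\,h_{\ell,m}(\cosh^{-2}t)
	\end{equation}
	with a polynomial $h_{\ell,m}$, whose $k$-th coefficient is non-zero exactly when $\gamma_k$ has a pole of order $r$. Thus $\Phi^*_{\ell,m}$ is a regular solution of \eqref{eq:ODE}. So is $(Sf)_Y$ for $Y\in\calY_{\ell,m}$, because $(\Box-\rho^2+s^2)S=0$.

	A regular solution $\sinh^mt\cdot v$ is determined by $v(0)$, since integrating \eqref{eq:ODE2} twice gives $|v(t)-v(0)|\leq Ct^2\max_{[0,t]}|v|$. Both sides of \eqref{eq:Green} continue meromorphically, by Theorem~\ref{thm:Cont} and Lemma~\ref{lem:Phi}. Comparing Laurent coefficients yields
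	\begin{equation}\label{eq:RankOne}
		(Sf)_Y=c_{\ell,m}\,\Phi^*_{\ell,m}\int_0^\infty\Phi^*_{\ell,m}f_YA\,dt \qquad\mbox{with }c_{\ell,m}\neq0.
	\end{equation}
	Hence $V_s=\bigoplus\calY_{\ell,m}\cdot\Phi^*_{\ell,m}$, summed over the pairs with $h_{\ell,m}\neq0$.

	In cases (1) and (2), (a)--(c) show that these pairs form $\Lambda^+(s)$ and $\Lambda^0(s)$ respectively, and that $h_{\ell,m}(0)\neq0$ for each of them. The statement about $L^2$ follows from \eqref{eq:Proj}.

	In case (3), $s=-n$ is an integer and $n\in\Sigma$. By (a)--(c), some $\gamma_k$ with $k\geq n$ is singular if and only if $(\ell,m)\in\Lambda^+(n)$. These pairs contribute $V_n$, since the regular solutions for $s$ and $-s$ are the same. Some $\gamma_k$ with $k<n$ is singular if and only if $s\in\Sigma'$ and $(\ell,m)\in\Lambda^0(s)$, and then $h_{\ell,m}(0)\neq0$. These pairs do not lie in $\Lambda^+(n)$; let $V^0$ be their contribution. By \eqref{eq:RankOne}, $V^0$ is the image under $S$ of the annihilator of $V_n$ in the $K$-finite test functions. So $V^0$ is a submodule.

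	It remains to embed $V_s$ in cases (1) and (2), and $V^0$ in case (3), into $\calE_{-s}$. The group $G$ acts smoothly on the closure of $X$ in projective space. Its boundary is $B$, and $(b,z)$ with $z=\cosh^{-2}t$ are collar coordinates. By \eqref{eq:Star}, the functions $u$ in question are $z^{(s+\rho)/2}$ times a function that is smooth up to $z=0$. The leading coefficient of such a function is a section of the $\frac{s+\rho}{2}$-th power of the conormal bundle of $B$, that is, an element of $\calE_{-s}$, and it depends equivariantly on $u$. (For $\F\neq\O$ it is simply the restriction of $[y,y]^{-(s+\rho)/2}u([y])$ to the cone $[y,y]=0$.) This map sends $Y\Phi^*_{\ell,m}$ to $h_{\ell,m}(0)Y$, so it is injective with the stated image.
\end{proof}

For odd $d(p+q)$ these are the representations found in \cite{FS23}. The irreducibility and unitarizability of such submodules are properties of the principal series alone, for which we refer to Howe--Tan~\cite{HT93} and Kosters~\cite{Kos83}.

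\subsection{The case $\F=\R$ with $p=3$ and $q=1$}\label{sec:Example}

The following check does not use Sections 2 and 3. Functions on $X$ are even functions on de Sitter space $S^2\times\R$, with $\rho=1$ and $A=\cosh^2t$. Let $Y$ be a spherical harmonic of degree $2$ on $S^2$ and let $F\in C_c^\infty(\R)$ be even. For $\RE s>0$, $s\notin\R$, \eqref{eq:Box} gives $R_s(YF/\cosh t)=Yv/\cosh t$, where $v$ is the even decaying solution of
$$ -v''-6v/\cosh^2t+s^2v=F. $$
The homogeneous equation has the solution
$$ J(t,s)=e^{-st}(3\tanh^2t+3s\tanh t+s^2-1), \qquad J'(0,s)=-s(s^2-4). $$
Multiplying the equation by $J$ and integrating by parts, we find
$$ v(0)=\frac{1}{s(s^2-4)}\int_0^\infty J(t,s)F(t)\,dt. $$
Since $J(t,\pm2)=3/\cosh^2t$, there are poles at both $s=2$ and $s=-2$, with equal residues. So $\zeta=-2i$ is a resonance, contrary to \cite[Theorem 4.9]{FS23}.

The example also locates the discrepancy. The continued spectral density is $2s(R_s-R_{-s})$. On the functions above, its residue at $s=2$ is \emph{twice} the eigenprojection \eqref{eq:Proj}. In the inversion formula as stated in \cite[Theorem 2.2]{FS23}, the eigenprojection is the full residue of the density, and the cancellation in \cite[Section 4.3]{FS23} depends on this. With the correct weight only half of the residue cancels.

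\appendix

\section{Proof of Lemma~\ref{lem:Bound}}\label{app:Bound}

Let $m=0$, $\Phi=\Phi_\ell(\cdot,s)$ and $\mu=\sqrt{1+\ell(\ell+dp-2)}$, so that $\mu$ is comparable to $1+\ell$. The constants $C,N$ depend only on $X$ and $\Omega$ and may change from line to line.

\begin{enumerate}[(1)]
	\item \emph{The coefficients.} Passing from $\ell$ to $\ell+2$ multiplies $\gamma_0$ by $\alpha/(\beta-1)$. Since $\alpha+\beta$ does not depend on $\ell$ and $|\beta-1|\geq\mu/C$ on $\Omega$, this factor has modulus at most $1+C/\mu$. Taking the product gives $|\gamma_0|\leq C\mu^N$. Moreover, $|s+k+1|\geq(k+1)/C$ on $\Omega$, so there is $\kappa\geq2$, depending only on $X$ and $\Omega$, with
	$$ \left|\frac{\gamma_{k+1}}{\gamma_k}\right|=\frac{|\alpha+k|\,|\beta+k|}{(k+1)\,|s+k+1|}\leq\frac{\kappa^2\mu^2}{2} \qquad (k\in\N). $$

	\item \emph{Large $t$.} Define $T>0$ by $\cosh T=\kappa\mu$. For $t\geq T$ we have $|\gamma_k|(\cosh t)^{-2k}\leq2^{-k}|\gamma_0|$. Summing \eqref{eq:Phi} and its derivative gives
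	\begin{equation}\label{eq:Large}
		A(t)\big(|\Phi(t)|+|\Phi'(t)|\big)\leq C\mu^N(\cosh t)^N \qquad (t\geq T).
	\end{equation}

	\item \emph{Small $t$.} Equation \eqref{eq:ODE} reads $(A\Phi')'=-A(\mu^2\cosh^{-2}t+V)\Phi$, where $V=\rho^2-s^2-\cosh^{-2}t$ is bounded. Consider
	$$ e(t)=|A\Phi'|^2+\mu^2\frac{A^2}{\cosh^2t}|\Phi|^2. $$
	The function $A/\cosh t$ is non-decreasing because $dp\geq2$. Hence
	$$ e'=-2\RE\big(V\,A\Phi\,\overline{A\Phi'}\big)+\mu^2\Big(\frac{A^2}{\cosh^2t}\Big)'|\Phi|^2\geq-C\,\frac{\cosh t}{\mu}\,e, $$
	so $e(t)\exp(C\mu^{-1}\sinh t)$ is non-decreasing. For $0<t\leq T$ this yields
	$$ e(t)\leq\exp(C\kappa)\,e(T)\leq C\mu^N, $$
	by \eqref{eq:Large} at $t=T$. Therefore
	$$ A(t)|\Phi(t)|\leq\mu^{-1}\cosh t\,\sqrt{e(t)}\leq\kappa\sqrt{e(t)}\leq C\mu^N \qquad (0<t\leq T). $$
	Together with \eqref{eq:Large} this proves the lemma.\qed
\end{enumerate}

\end{document}
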